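\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\roi}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dual}{\boldsymbol{\omega}}
\newcommand{\cur}[1]{\{\!\{#1\}\!\}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Residues and the dualizing sheaf]{Residues and the dualizing sheaf of an arithmetic surface, one flag at a time}
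\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Morrow's theorem that the dualizing sheaf of an arithmetic surface consists of the differential forms with integral residues, and show that a single flag determines the stalk at each curve. We also prove that the local residue maps are well defined without using elimination of wild ramification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the description by residues of the dualizing sheaf of an arithmetic surface, due to M.~Morrow \cite[Theorem 5.7]{Mo1}. We first state the result and outline our proof, and then compare it with earlier work.

Throughout, $\roi_K$ is a Dedekind domain of characteristic zero whose residue fields are finite, $K$ is its fraction field, and $S=\Spec\roi_K$. Let $\pi:X\to S$ be flat and projective, with $X$ normal and with generic fibre $X_K$ an irreducible curve, and put $F=K(X)$. A \emph{flag} is a closed point $x\in X$ together with an integral curve $y\subset X$ through it. It carries a residue map $\Res_{x,y}:\Omega_{F/K}\to K_{\pi(x)}$, whose definition is recalled below.

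\begin{theorem}\label{main}
The dualizing sheaf $\dual_\pi$ is canonically a subsheaf of the constant sheaf $\Omega_{F/K}$, and it has the following properties.
\begin{enumerate}
\item For each flag $x\in y$, the stalk at the generic point of $y$ is
\[\dual_{\pi,y}=\{\omega\in\Omega_{F/K}:\Res_{x,y}(f\omega)\in\widehat\roi_{K,\pi(x)}\text{ for all }f\in\roi_{X,y}\}.\]
\item For each non-empty open $U\subseteq X$, one has $\dual_\pi(U)=\bigcap_y\dual_{\pi,y}$, where $y$ runs over the curves which meet $U$.
\end{enumerate}
Thus $\omega\in\dual_\pi(U)$ if and only if $\Res_{x,y}(f\omega)\in\widehat\roi_{K,\pi(x)}$ for all curves $y$ meeting $U$, all closed points $x\in y$, and all $f\in\roi_{X,y}$.
\end{theorem}

The last sentence is Morrow's theorem. Part (i) sharpens it, since one point on each curve suffices; remark \ref{rem} discusses the restriction to points $x\in U$ made in \cite{Mo1}.

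Section \ref{local} treats a two-dimensional local field $L$. In mixed characteristic the residue is defined by taking the trace to a subfield $k\cur t$, and the choice of subfield must be shown not to matter. We observe that any two choices give residues which differ by multiplication by an element of $L$. Integration by parts shows that this element is constant, and one logarithmic form shows that it is $1$.

Section \ref{global} proves the theorem. After a finite map $t$ to the projective line has been chosen, $\dual_\pi$ becomes a codifferent, so that it is defined by the integrality of traces. At a vertical branch $L$, the trace is the generating series of the residues:
\[\Tr_{L/K_s\cur t}(h)=-\sum_{i\in\mathbb Z}\Res_L(t^{-1-i}h\,dt)\,t^i.\]
A series is integral exactly when its coefficients are, and this gives (i).

\subsection{Curves and varieties}
The model for the theorem is Rosenlicht's description of the regular differentials on a singular curve \cite[Chapter IV]{Se1}. For varieties over a perfect field, the corresponding result is due to A.~Yekutieli \cite[Theorem 4.4.16]{Ye}. His proof, like Morrow's and ours, passes through a finite map to a smooth scheme.

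\subsection{Earlier work on arithmetic surfaces}
The only earlier proof known to us is that of \cite{Mo1}. There, the residue is shown to be well defined in three stages: a change of parameter in $k\cur t$, a trace formula between two such fields, and a passage to a finite extension of $L$ which is again of this form. The last stage rests on Epp's elimination of wild ramification (see \cite[\S1.1]{Zh}). The global argument then uses continuous differentials, trace formulae for complete and incomplete two-dimensional rings, and approximation arguments to separate points and branches. The approximations need the residues to be continuous for the maximal-adic topology of $\widehat\roi_{X,x}$, which is proved in the sequel \cite[\S2.2]{Mo2}.

None of these steps is needed here, and we assume no lemma of \cite{Mo1} or \cite{Mo2}. In the global argument, points and branches are separated by an idempotent, and linearity of the trace over $K_s\cur t$ takes the place of continuity.

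We keep two ideas from \cite[\S5]{Mo1}: the reduction to a codifferent, and the use of prime avoidance to map to $\PP^1$, which is credited there to D.~Speyer. Reading off the coefficients of a series in $k\cur t$ as residues is a familiar device; see, e.g., \cite[\S3]{LiuD}. Lemma \ref{two}(ii) is an easy form of the invariance of the higher topology, due to A.~Madunts and I.~Zhukov \cite{MZ}. The first step of proposition \ref{indep} is a form of the self-duality of two-dimensional local fields, found in the work of I.~Fesenko \cite{Fe} and A.~C\'amara \cite{Ca}. We prove both in the form required. Testing a residue on exact and logarithmic forms is classical.

\subsection{Duality}\label{duality}
Let $Z$ be a projective scheme with one-dimensional fibres over a Noetherian ring $R$. A \emph{dualizing sheaf} is a quasi-coherent sheaf $\dual$ with a trace $H^1(Z,\dual)\to R$ which induces isomorphisms
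\[\Hom(\mathcal F,\dual)\cong\Hom_R(H^1(Z,\mathcal F),R)\]
for all quasi-coherent $\mathcal F$. Apart from textbook commutative algebra, we assume only the following standard facts.
\begin{itemize}
\item[(D1)] A dualizing sheaf exists, is unique up to a unique isomorphism respecting the traces, and remains dualizing after localising $R$. See \cite{Kl} or \cite[\S6.4]{LiuQ}.
\item[(D2)] On a smooth projective curve $C$ over $K$, the sheaf $\Omega_{C/K}$ is dualizing, with trace given by the sum of the classical residues. For a finite map $C\to\PP^1_K$ and a closed point $P\in\PP^1_K$, the $K$-valued residues satisfy $\Res_P\circ\Tr=\sum_{Q\mapsto P}\Res_Q$. See \cite{Ta}.
\item[(D3)] The sheaf $\Omega_{\PP^1_R/R}$ is dualizing on $\PP^1_R$ \cite[\S6.4]{LiuQ}. Its trace sends the \v Cech class of $dt/t$ to $\pm1$. We choose the sign so that, over $K$, it is the trace of (D2).
\end{itemize}

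\subsection{Notation}
A discretely valued field $L$ has valuation $\nu_L$, ring of integers $\roi_L$, maximal ideal $\mathfrak p_L$ and residue field $\ol L$. For a closed point $s\in S$, the completions of $\roi_K$ and $K$ at $s$ are $\widehat\roi_{K,s}$ and $K_s$. We identify a curve with its generic point when speaking of stalks. Differentials are ordinary K\"ahler differentials.

\section{Residues on two-dimensional local fields}\label{local}

Let $E$ be a finite extension of $\mathbb Q_p$, and let $L\supset E$ be a complete discrete valuation field whose residue field is a non-archimedean local field. The algebraic closure $k$ of $E$ in $L$ is finite over $E$. We recall the definition of $\res_L:\Omega_{L/E}\to k$, and put $\Res_L=\Tr_{k/E}\circ\res_L$.

\subsection{Equal characteristic}
If $\ol L$ has characteristic zero, then $L=k((u))$ for any uniformiser $u$, and $\res_L$ is the classical residue: $\res_L(f\,dg)$ is the coefficient of $u^{-1}$ in $f\,dg/du$. We need only that
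\begin{equation}\label{equal}
\res_L(f\,dg)=0\quad(f,g\in\roi_L),\qquad\res_L(dg/g)=\nu_L(g)\quad(g\in L^\times).
\end{equation}

\subsection{Mixed characteristic}
Now let $\ol L$ have characteristic $p$. Write $\oo=\roi_k$ and let $\varpi$ be a uniformiser of $k$. The field $k\cur t$ consists of the series $\sum_{i\in\mathbb Z}a_it^i$ over $k$ whose coefficients are bounded and tend to $0$ as $i\to-\infty$. It is complete for the valuation $\min_i\nu_k(a_i)$. Its ring of integers is the completion of $\oo[[t]]_{(\varpi)}$, and reduces modulo $\varpi^n$ to $(\oo/\varpi^n)((t))$.

\begin{definition}
A \emph{coordinate} on $L$ is a $k$-embedding $k\cur t\to L$ of finite degree. We denote it by the letter $t$ and its image by $M_t$. Let $\partial_t$ be the unique derivation of $L$ extending the termwise derivative on $M_t$, and let $r_t(f)\in k$ be the coefficient of $t^{-1}$ in $\Tr_{L/M_t}f$. Set
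\[\res_L(f\,dg)=-r_t(f\,\partial_tg).\]
\end{definition}

This is the residue of \cite[\S2.3]{Mo1}, pulled back to $\Omega_{L/E}$ from the quotient of continuous forms used there, in which $dg=\partial_t(g)\,dt$. Coordinates always exist; for the fields that concern us they are supplied by lemma \ref{branches}. We shall show that $\res_L$ is independent of the coordinate.

A field has at most one complete discrete valuation, so the valuations of $L$ and $\ol L$ extend those of $M_t$ and $\ol k((t))$, up to scaling. Choose a basis $e_1,\dots,e_d$ of $\roi_L$ over $\roi_{M_t}$. For $n\ge1$, the ring $\roi_L/\varpi^n$ is then a finite free algebra over $(\oo/\varpi^n)((t))$. This makes it a Hausdorff topological ring, with compact open subgroup
\[\Gamma=\bigoplus_l(\oo/\varpi^n)[[t]]\,e_l.\]
We call this the \emph{$t$-topology}. Since $\ol k$ is perfect, for any power $q$ of $p$ we have
\begin{equation}\label{pbasis}
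\ol k[[t]]=\Big\{\sum_{0\le i<q}a_i^qt^i:a_i\in\ol k[[t]]\Big\},
\end{equation}
and likewise for $\ol k((t))$.

\begin{lemma}\label{two}
Let $t$ and $u$ be coordinates on $L$. Then
\begin{enumerate}
\item $\partial_u=\partial_u(t)\,\partial_t$;
\item the $t$-topology and the $u$-topology on $V=\roi_L/\varpi^n$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The derivation $D=\partial_u-\partial_u(t)\partial_t$ kills $k$ and $t$. As $\roi_L$ is finite over both $\roi_{M_t}$ and $\roi_{M_u}$, the set $D(\roi_L)$ is bounded. So the $\roi_L$-module $I$ generated by $D(\roi_{M_t})$ is finitely generated. By \eqref{pbasis}, each element of $\roi_{M_t}$ has the form $\sum_{i<p}a_i^pt^i+\varpi b$ with $a_i,b\in\roi_{M_t}$. Applying $D$ gives $I\subseteq\varpi I$, whence $I=0$. Thus $D$ vanishes on $M_t$, and so on its finite extension $L$.

(ii) A congruence $a\equiv a'$ modulo $\mathfrak p_L^j$, with $j\ge1$, implies $a^p\equiv a'^p$ modulo $\mathfrak p_L^{j+1}$. So for a large power $q$ of $p$, the $q$-th power map of $V$ factors as
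\[V\longrightarrow\ol L\stackrel{\tau}{\longrightarrow}V.\]
In either topology the first arrow is continuous and open, because it is reduction modulo $\varpi$ followed by a linear surjection of finite-dimensional vector spaces over a local field. Hence $\tau$ is continuous for both topologies, and so is
\[\sigma:\ol k[[t]]^{qnd}\to V,\qquad(a_{ijl})\mapsto\sum_{0\le i<q}\ \sum_{0\le j<n}\ \sum_{l=1}^d\tau(a_{ijl})\,t^i\varpi^je_l.\]
The image of $\sigma$ is $\Gamma$, by $n$ applications of \eqref{pbasis}. Its source is compact, so $\sigma$ is a quotient map onto $\Gamma$ with its $t$-topology. Therefore the identity of $V$, from the $t$-topology to the $u$-topology, is continuous on the open subgroup $\Gamma$, and hence everywhere. Now exchange $t$ and $u$.
\end{proof}

\begin{proposition}\label{indep}
The map $\res_L$ is the same for any two coordinates $t$ and $u$.
\end{proposition}

\begin{proof}
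\emph{The two maps differ by a multiplier.} The $\oo$-linear map $r_u:\roi_L\to\oo$ is continuous modulo each $\varpi^n$ for the $u$-topology, and so for the $t$-topology. In particular $r_u(t^me_l)\to0$ as $m\to+\infty$. Non-degeneracy of the trace form therefore provides $c\in L$ with
\[\Tr_{L/M_t}(ce_l)=\sum_{i\in\mathbb Z}r_u(t^{-1-i}e_l)\,t^i\in\roi_{M_t}\qquad(1\le l\le d).\]
The map $f\mapsto r_t(cf)$ also sends $\roi_L$ to $\oo$ and is continuous modulo each $\varpi^n$. It agrees with $r_u$ on the elements $t^me_l$ $(m\in\mathbb Z)$, whose $\oo$-span is dense in each $\roi_L/\varpi^n$. So $r_u(f)=r_t(cf)$ for all $f\in L$. With $b=c\,\partial_u(t)$, lemma \ref{two}(i) gives
\begin{equation}\label{mult}
r_u(f\,\partial_ug)=r_t(bf\,\partial_tg)\qquad(f,g\in L).
\end{equation}

\emph{The multiplier is constant.} The derivation $\partial_t$ commutes with $\Tr_{L/M_t}$, and a derivative has no term in $t^{-1}$. So $r_t\partial_t=0$, and similarly $r_u\partial_u=0$. Thus for all $g\in L$,
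\[r_t(g\,\partial_tb)=-r_t(b\,\partial_tg)=-r_u(\partial_ug)=0.\]
As $r_t\ne0$, this forces $\partial_tb=0$. Differentiating the minimal equation of $b$ over $M_t$ now shows that its coefficients have derivative zero, so that they lie in $k$. Since $k$ is algebraically closed in $L$, we get $b\in k$.

\emph{The constant is $1$.} Let $g\in\roi_L$ lift a uniformiser $\ol g$ of $\ol L$. Write its norm to $M_t$ as $Ng=t^mg_0g_1$, with $g_0\in\oo[[t]]^\times$ and $g_1\in1+\varpi\roi_{M_t}$. Then
\[\Tr_{L/M_t}\frac{\partial_tg}{g}=\frac{\partial_tNg}{Ng}=\frac mt+\frac{\partial_tg_0}{g_0}+\partial_t\log g_1,\]
so $r_t(\partial_tg/g)=m$. The reduction of $Ng$ is $N_{\ol L/\ol k((t))}(\ol g)^{\nu_L(\varpi)}$, and hence
\[m=\nu_L(\varpi)\cdot\dim_{\ol k}(\roi_{\ol L}/\ol g).\]
This positive integer does not involve the coordinate. Taking $f=1/g$ in \eqref{mult} gives $m=bm$, so $b=1$.
\end{proof}

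\begin{corollary}\label{series}
Let $M=E\cur t\to L$ be an $E$-embedding of finite degree. Then for all $h\in L$,
\[\Tr_{L/M}(h)=-\sum_{i\in\mathbb Z}\Res_L(t^{-1-i}h\,dt)\,t^i.\]
\end{corollary}

\begin{proof}
The ring $M\otimes_Ek=k\cur t$ is a field, so its map to $L$ is a coordinate. The trace from $k\cur t$ to $M$ applies $\Tr_{k/E}$ to each coefficient. Hence $-\Res_L(h\,dt)$ is the coefficient of $t^{-1}$ in $\Tr_{L/M}(h)$. Replace $h$ by $t^{-1-i}h$.
\end{proof}

\section{The dualizing sheaf of an arithmetic surface}\label{global}

Let $x\in y$ be a flag and $s=\pi(x)$. The fibres of $\pi$ have pure dimension one and $X$ is excellent, so $\widehat\roi_{X,x}$ is a two-dimensional normal domain. It has a finite, non-empty set of height one primes over $y$. For each of them, localise, complete, and take the fraction field. We call the resulting fields $L$ the \emph{branches} of the flag. They are fields of the kind considered in section \ref{local}, with $E=K_s$, and $\nu_L$ restricts on $F$ to a positive multiple of the valuation of $\roi_{X,y}$. By definition \cite[\S\S3.3, 4]{Mo1},
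\[\Res_{x,y}=\sum_L\Res_L:\Omega_{F/K}\to K_s,\]
the sum being over the branches.

Fix $x$, put $R=\roi_{K,s}$ and $\widehat R=\widehat\roi_{K,s}$, and let $\varpi$ now be a uniformiser of $R$. Write $X_R=X\times_S\Spec R$.

\subsection{The affine case}\label{affine}
Suppose that $\Spec A\subset X_R$ is an open neighbourhood of $x$, that $t\in A$ vanishes at $x$, and that $A$ is finite over $R[t]$. Then $t$ is transcendental over $K$, and $\Omega_{F/K}=F\,dt$. The codifferent is the fractional ideal
\[\CC=\{h\in F:\Tr_{F/K(t)}(hA)\subseteq R[t]\}\cong\Hom_{R[t]}(A,R[t]).\]
Let $a_1=1,a_2,\dots,a_m$ generate $A$ as an $R[t]$-module. The map $h\mapsto(\Tr(a_jh))_j$ gives an exact sequence of $R[t]$-modules
\begin{equation}\label{seq}
0\to\CC\to F\to(K(t)/R[t])^m.
\end{equation}
Both parts of the theorem will be read off from this sequence.

\begin{lemma}\label{codim}
For any prime $\mathfrak p$ of $A$, one has $\CC_{\mathfrak p}=\bigcap_{\mathfrak q}\CC_{\mathfrak q}$ inside $F$, where $\mathfrak q$ runs over the height one primes contained in $\mathfrak p$.
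\end{lemma}

\begin{proof}
Let $\mathfrak q$ be an associated prime of the $A$-module $F/\CC$. By \eqref{seq}, the prime $\mathfrak q\cap R[t]$ is the annihilator of an element of $(K(t)/R[t])^m$. As $R[t]$ is factorial, this prime is principal and non-zero. So it has height one, and by finiteness so does $\mathfrak q$. Finally, a non-zero element of $(F/\CC)_{\mathfrak p}$ remains non-zero at some associated prime contained in $\mathfrak p$.
\end{proof}

Put $M=K_s\cur t$. The ring $\roi_M$ is flat over $R[t]$, being obtained by completing at $(\varpi,t)$ and then at $(\varpi)$.

\begin{lemma}\label{branches}
We have $A\otimes_{R[t]}\roi_M=\prod_L\roi_L$, and so $F\otimes_{K(t)}M=\prod_LL$. Here $L$ runs over the branches of all flags $x'\in y'$ such that $y'\subseteq X_s$ and $x'$ is a zero of $t$ in $\Spec A$.
\end{lemma}

\begin{proof}
If $C$ is a finite algebra over a Noetherian ring $B$ and $\mathfrak p$ is a prime of $B$, then $C\otimes_B\widehat{B_{\mathfrak p}}=\prod_{\mathfrak q|\mathfrak p}\widehat{C_{\mathfrak q}}$. Applied at $(\varpi,t)$, this gives
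\[A\otimes_{R[t]}\widehat R[[t]]=\prod_{x'}\widehat\roi_{X,x'}.\]
Apply it again to each factor, at the prime $(\varpi)$ of $\widehat R[[t]]$. The primes of $\widehat\roi_{X,x'}$ over $(\varpi)$ are the non-maximal primes containing $\varpi$. By flatness of $\widehat\roi_{X,x'}$ over $\roi_{X,x'}$, they are exactly the height one primes over the components $y'$ of $X_s$ through $x'$. Inverting $\varpi$ gives the second formula.
\end{proof}

\begin{proposition}\label{vertical}
Let $y$ be a component of $X_s$ through $x$, and let $h\in F$. Then $h\in\CC_y$ if and only if $\Res_{x,y}(fh\,dt)\in\widehat R$ for all $f\in\roi_{X,y}$.
\end{proposition}

\begin{proof}
Tensor \eqref{seq} with $\roi_M$. By flatness and lemma \ref{branches}, we obtain an exact sequence
\[0\to\prod_L\CC\roi_L\to\prod_LL\to(M/\roi_M)^m,\]
whose last map sends $(h_L)_L$ to $\big(\sum_L\Tr_{L/M}(a_jh_L)\big)_j$. Let $\varepsilon\in\prod_LL$ be the idempotent which is $1$ at the branches of $x\in y$ and $0$ elsewhere. By corollary \ref{series}, the image of $\varepsilon h$ has $j$-th component
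\[-\sum_{i\in\mathbb Z}\Res_{x,y}(t^{-1-i}a_jh\,dt)\,t^i\mod\roi_M.\]
On the other hand, comparing valuations shows that $\varepsilon h\in\prod_L\CC\roi_L$ if and only if $h\in\CC_y$. Exactness therefore says that
\[h\in\CC_y\iff\Res_{x,y}(t^ia_jh\,dt)\in\widehat R\text{ for all }i\in\mathbb Z\text{ and }1\le j\le m.\]
Now $t$ is a unit in $\roi_M$, hence in $\roi_L$ for each branch $L$, hence in $\roi_{X,y}$. So all the $t^ia_j$ lie in $\roi_{X,y}$, which proves `if'. For `only if', apply the equivalence to $fh\in\CC_y$, with $i=0$ and $j=1$.
\end{proof}

\subsection{The main result}
We first show that the situation of subsection \ref{affine} can always be arranged.

\begin{lemma}\label{finite}
There is a finite $R$-morphism $t:X_R\to\PP^1_R$ which sends $x$ to the origin of the closed fibre.
\end{lemma}

\begin{proof}
Write $X_R=\Proj G$. By homogeneous prime avoidance \cite[Lemma 3.3]{Ei}, some homogeneous $g_0\in G$ of positive degree vanishes at $x$ but at no generic point of $X_s$. It has finitely many zeros on $X_s$, so some homogeneous $g_1$ of positive degree vanishes at none of them. Passing to powers, we may assume that the degrees are equal. The common zero locus of $g_0$ and $g_1$ is proper over $R$ and misses $X_s$, so it is empty. Thus $t=g_0/g_1$ defines a morphism to $\PP^1_R$. The inverse images of the two standard charts are the affine schemes $D_+(g_1)$ and $D_+(g_0)$. So $t$ is affine and proper, and therefore finite.
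\end{proof}

The curve $X_K$ is normal in characteristic zero, hence smooth. By (D1) and (D2) there is a unique isomorphism $\dual_\pi|_{X_K}\cong\Omega_{X_K/K}$ respecting the traces. Passing to the generic point gives a map $\iota$ from $\dual_\pi$ to the constant sheaf $\Omega_{F/K}$, which is independent of $x$ and $t$.

\begin{lemma}\label{identify}
Let $t$ be as in lemma \ref{finite} and let $\Spec A=t^{-1}(\mathbb A^1_R)$. Then $\iota$ identifies the pull-back of $\dual_\pi$ to $\Spec A$ with the $A$-module $\CC\,dt$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_{\PP^1_R/R}$, and let $\mathcal C$ be the coherent sheaf on $X_R$ with $t_*\mathcal C=\mathcal Hom(t_*\roi_{X_R},\Omega)$. By non-degeneracy of the trace form, for each non-empty affine open $W\subset\PP^1_R$ we may identify
\[\mathcal C(t^{-1}W)=\{\omega\in\Omega_{F/K}:\Tr_{F/K(t)}(f\omega)\in\Omega(W)\text{ for all }f\in\roi(t^{-1}W)\}.\]
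In particular $\mathcal C(\Spec A)=\CC\,dt$. For quasi-coherent $\mathcal F$, adjunction and (D3) give
\[\Hom(\mathcal F,\mathcal C)=\Hom(t_*\mathcal F,\Omega)=\Hom_R(H^1(X_R,\mathcal F),R).\]
So $\mathcal C$ is dualizing, with trace equal to $H^1(\Tr_{F/K(t)})$ followed by the trace of $\PP^1_R$. By (D1) there is an isomorphism $\dual_\pi|_{X_R}\cong\mathcal C$ respecting the traces.

It remains to see that this isomorphism is $\iota$. At a closed point of $X_K$ with ramification index $e$, the different has exponent $e-1$ \cite[III, \S6]{Se2}. This is also the order of vanishing of a local generator of $t^*\Omega$. Hence $\mathcal C|_{X_K}=\Omega_{X_K/K}$ inside $\Omega_{F/K}$. By the trace formula in (D2), the trace of $\mathcal C|_{X_K}$ is the sum of the residues. The uniqueness in (D1) now identifies our isomorphism with $\iota$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
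Every point of $X$ specialises to a closed point $x$, and so lies in one of the schemes $\Spec A$ of lemma \ref{identify}. Hence $\iota$ is injective on stalks, and $\dual_\pi(U)=\bigcap_{z\in U}\dual_{\pi,z}$ for non-empty $U$. By lemma \ref{codim}, $\dual_{\pi,z}=\bigcap_{y\ni z}\dual_{\pi,y}$. This proves (ii).

For vertical $y$, part (i) is proposition \ref{vertical} combined with lemma \ref{identify}.

Suppose that $y$ is horizontal, and let $u$ be a uniformiser of $\roi_{X,y}$. Then $\dual_{\pi,y}=\Omega_{X_K/K,y}=\roi_{X,y}\,du$, and the branches of $x\in y$ have equal characteristic. By \eqref{equal}, $\Res_{x,y}$ vanishes on $\dual_{\pi,y}$, while
\[\Res_{x,y}(du/u)=\sum_L\nu_L(u)\,[\ol L:K_s]\]
is a positive integer. If $\omega\notin\dual_{\pi,y}$, then $\roi_{X,y}\,\omega$ contains $du/u$, and so contains $K\,du/u$ because $K\subset\roi_{X,y}$. Therefore $\Res_{x,y}(\roi_{X,y}\,\omega)$ contains $K$, and does not lie in $\widehat\roi_{K,s}$. This completes the proof of (i).
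\end{proof}

\begin{remark}\label{rem}
In \cite{Mo1} the residue condition is imposed only at closed points $x$ lying in $U$. By part (i), this describes the same set whenever each curve meeting $U$ has a closed point in $U$. That is automatic when $S$ is infinite, since each curve then has infinitely many closed points. When $S$ is finite, one must in general allow $x$ to leave $U$, as theorem \ref{main} does: the generic fibre is then an open subset containing no closed point of $X$.
\end{remark}

\end{document}
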